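\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\He}{\mathrm H}
\newcommand{\ep}{\varepsilon}

\title{Variational Principles for Fourth Order Natural Divergence-free Tensors, and Their Failure at Order Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T^{ab}$ be a natural, symmetric, divergence-free tensor density built from a metric on $\R^m$. We prove that $T^{ab}$ is locally an Euler--Lagrange expression if its order is at most four, in every dimension and signature. This solves a problem of Anderson and Pohjanpelto, who treated order three. The bound four is optimal for all $m\geq3$. We also construct, for all $m\geq2$, non-variational examples that are polynomial in the curvature and its covariant derivatives; for $m\geq4$ they have order five. Hence the conjectured converse of Noether's second theorem for metrics is false.
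\end{abstract}

\section{Introduction and main results}

By Noether's second theorem, the Euler--Lagrange expression of a diffeomorphism invariant Lagrangian for a metric has vanishing covariant divergence. The converse is a case of the problem raised by Takens \cite{Tak}:
\begin{quote}\itshape
Must a natural, symmetric, divergence-free tensor density, built from a metric and finitely many of its derivatives, be an Euler--Lagrange expression?
\end{quote}

The answer is yes for quasi-linear second order tensors, by the work of Vermeil, Weyl and Cartan, and for all second order tensors, by Lovelock \cite{Lo71} and Takens \cite{Tak}. After partial results of Horndeski \cite{Hor} and Lovelock \cite{Lo76}, Anderson and Pohjanpelto \cite{AP12} settled order three in all dimensions and posed order four as an open problem. To our knowledge, theirs is the best result so far for $m\geq3$. For $m=2$, Deser and Pang \cite{DP} reached order six. Deser later argued that no restriction on the order is needed, first for $m=2$ \cite{De19} and then, heuristically, for all $m$ \cite{De22}. In contrast, vector and Yang--Mills theories are known to admit non-variational examples of order three \cite{AP96,MPV}.

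In this paper we prove the fourth order case and show that the general statement is false. Consider metrics $g_{ab}$ of a fixed signature on $\R^m$, $m\geq2$. An \emph{operator of order $l$} is a collection of smooth functions $T^{ab}=T^{ba}$ on an open set of $l$-jets of metrics. It is \emph{natural} if this set is invariant, and $T^{ab}$ transforms as a tensor density, under orientation preserving local diffeomorphisms. It is \emph{divergence-free} if
\begin{equation}\label{div}
D_bT^{ab}+\Gamma^a_{bc}T^{bc}=0,
\end{equation}
where $D_b$ is the total derivative. It is \emph{locally variational} if, near each jet, it is the Euler--Lagrange expression $\mathrm E^{ab}(L)$ of some Lagrangian $L$.

\begin{theorem}\label{main}
Every natural divergence-free operator $T^{ab}$ of order at most four is locally variational. If it is defined on all jets, then
\[
T^{ab}=\begin{cases}\mathrm E^{ab}(L),& m\not\equiv3\pmod4,\\
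\mathrm E^{ab}(L)+C_P^{ab},& m\equiv3\pmod4,\end{cases}
\]
where $L$ is a natural Lagrangian and $C_P$ is the generalized Cotton tensor of an invariant polynomial $P$ of degree $(m+1)/2$ on the orthogonal Lie algebra.
\end{theorem}

\begin{theorem}\label{counter}
In every signature there are natural divergence-free operators of the following kinds that are not locally variational.
\begin{itemize}
\item[(a)] Operators defined on a dense open set of jets, of order five if $m\geq3$ and of order seven if $m=2$.
\item[(b)] Operators defined on all jets, equal to $\sqrt{|\det g|}$ times a polynomial in the metric, its inverse, the curvature and its covariant derivatives. Their order is five if $m\geq4$, six if $m=3$, and eight if $m=2$.
\end{itemize}
\end{theorem}

Thus Theorem~\ref{main} is optimal for every $m\geq3$. For $m\geq4$, and in particular in the dimension of space-time, it is optimal even among polynomial operators. Theorem~\ref{counter} also disproves the claims of \cite{De19,De22}.

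As in \cite{Tak,AP12}, we prove variationality by showing that the Helmholtz operator vanishes. Section~\ref{prelim} fixes the notation. Section~\ref{algebra} proves a vanishing theorem for tensors of curvature type; its combinatorial proof is the main new ingredient. Section~\ref{proof1} reduces Theorem~\ref{main} to that result, Section~\ref{proof2} constructs the examples, and Section~\ref{discussion} states what remains open.

\section{Preliminaries}\label{prelim}

Let $V=(\R^m)^*$. We write $uv\in S^2V$ for the symmetric product of covectors and put $T\cdot h=T^{ab}h_{ab}$. For $\xi\in V$ and $h\in S^2V$, let $\partial^l_{\xi,h}$ be the constant vector field on jet space that sends $g_{ab,I}$ to $\xi_Ih_{ab}$ when $|I|=l$ and annihilates the other coordinates. Put $\partial_{\xi,h}=\sum_l\partial^l_{\xi,h}$. These vector fields commute. For fixed $l$ they span all directions in the $l$th order variables, and
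\begin{equation}\label{comm}
\partial^l_{\xi,h}D_a=D_a\partial^l_{\xi,h}+\xi_a\partial^{l-1}_{\xi,h}.
\end{equation}
Let $N$ be the set of jets at $x=0$, in the domain under consideration, with all $g_{ab,c}=0$. The fields $\partial^l_{\xi,h}$ with $l\geq2$ are tangent to $N$.

A linear differential operator $\alpha[Y]=\sum\alpha^{ab,I}D_IY_{ab}$ has the \emph{symbol} $\alpha(\xi,h)=\sum\alpha^{ab,I}\xi_Ih_{ab}$. Its part of degree $l$ in $\xi$ is denoted by $\alpha_l$. The \emph{degree} of $\alpha$ is its degree in $\xi$, whereas its \emph{order} is the jet order of its coefficients.

Write $\delta_YT$ for the linearization of $T$ in the direction $Y$. The \emph{Helmholtz operator} is the skew-adjoint operator
\[
\He[Y]=\delta_YT-(\delta T)^*[Y],
\]
and $T$ is locally variational if and only if $\He=0$; see \cite[\S2]{AP12}. If $T$ is natural, so is $\He$. If $T$ is also divergence-free, then
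\begin{equation}\label{hor}
\He[\LX g]=0\qquad\text{for every vector field }X.
\end{equation}
Indeed, for $X$ and $Y$ of compact support, varying the identity $\int T\cdot\LX g=0$ gives
\[
\int\delta_YT\cdot\LX g=-\int T\cdot\LX Y=\int\LX T\cdot Y=\int\delta_{\LX g}T\cdot Y.
\]
By \eqref{hor} and skew-adjointness, $\He[Y]$ is divergence-free for every $Y$.

We use one further known result, due to Anderson \cite{And84}, in the form recalled in \cite[\S2]{AP12}: \emph{an everywhere defined, natural, locally variational operator has the form displayed in Theorem~\ref{main}.} So only the first assertion of Theorem~\ref{main} needs proof.

\begin{lemma}\label{gauge}
Suppose that, at some jet in $N$, the operator $\alpha$ is nonzero of degree $l$, and that $\alpha[\LX g]=0$ whenever $X(0)=0$. Then $l\geq2$ and $\alpha_l(\xi,\xi u)=0$ for all $\xi,u\in V$. If $l=2$, then $\alpha_1=0$.
\end{lemma}

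\begin{proof}
Take $X^a=g^{ab}(0)u_b(\xi\cdot x)^{j+1}/(j+1)!$. Then
\[
\LX g=2\,\xi u\,(\xi\cdot x)^j/j!+O(|x|^{j+2}),
\]
so $\alpha_j(\xi,\xi u)=0$ for $j\geq l-1$. For $j=0$ this means $\alpha_0=0$. For $j=1$ it makes $\alpha^{ab,c}$ skew in $b,c$, while it is symmetric in $a,b$; hence $\alpha_1=0$.
\end{proof}

A \emph{curvature form} is a bilinear form $Q(\,\cdot\mid\cdot\,)$ on $S^2V$ with $Q(\xi^2\mid\xi u)=0$ for all $\xi,u$. Polarization gives the cyclic identity
\begin{equation}\label{cyc}
Q(xy\mid zu)+Q(yz\mid xu)+Q(zx\mid yu)=0.
\end{equation}
Adding the instances of \eqref{cyc} with $u$ and $z$ as the fixed argument, and subtracting those with $x$ and $y$, shows that $Q(xy\mid zu)=Q(zu\mid xy)$.

A subspace $Z\subset V$ is \emph{null} for $Q$ if $Q(zx\mid z'y)=0$ for all $z,z'\in Z$ and $x,y\in V$. By \eqref{cyc}, $Q$ then vanishes whenever any two of its four arguments lie in $Z$. The line through $x$ is null if and only if $Q(x^2\mid\cdot\,)=0$. When $Q$ depends on parameters, such conditions are understood to hold for all their values.

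\section{A vanishing theorem for curvature forms}\label{algebra}

In the next two lemmas $e_1,\dots,e_m$ is a basis of $V$. We call a set of indices null if the corresponding basis vectors span a null subspace.

\begin{lemma}\label{walk}
Let $\{1,\dots,m\}=\cA\sqcup\cZ_1\sqcup\cZ_2$, and let $Q$ be a curvature form depending multilinearly on $v_i\in V$, $i\in\cA$. Suppose that $\cZ_1$ and $\cZ_2$ are null and that, for each $i\in\cA$,
\begin{equation}\tag{A}\label{A}
Q(e_i^2\mid\cdot\,)=0,\qquad Q(e_iv_i\mid\cdot\,)=0.
\end{equation}
Then $Q=0$.
\end{lemma}

\begin{proof}
A \emph{position} consists of four indices $a,b,c,d$, which it \emph{holds}, and a map $\phi:\cA\to\{1,\dots,m\}$. It is \emph{live} if, for $v_i=e_{\phi(i)}$, at least one of
\[
Q(e_ae_b\mid e_ce_d),\qquad Q(e_ae_c\mid e_be_d),\qquad Q(e_ae_d\mid e_be_c)
\]
is nonzero. Call two indices \emph{equivalent} if they are equal or belong to the same $\cZ_\nu$. No live position holds two equivalent indices.

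Consider a live position with $a\in\cA$. By \eqref{cyc}, one of the first two numbers above is nonzero; after renaming $b$ and $c$ it is the first. The second equation in \eqref{A} is quadratic in $v_a$, and its polarization reads
\[
Q(e_ae_b\mid e_ce_d)\big|_{v_a=e_{\phi(a)}}=-Q(e_ae_{\phi(a)}\mid e_ce_d)\big|_{v_a=e_b}.
\]
We obtain a live position that holds $a$, $\phi(a)$ and $d$, and whose map differs from $\phi$ only at $a$. We call this a \emph{move at $a$ keeping $d$}. Any one of the three held indices other than $a$ can be chosen as $d$.

If $Q\neq0$, there is a live position. Follow the orbit of each of its four indices under $\phi$ for as long as the orbit stays in $\cA$. All moves below take place at distinct indices, so each uses the original value of $\phi$.

Suppose that one orbit $a_0,a_1,\dots$ never leaves $\cA$, and let $a_l=a_k$, $k<l$, be its first repetition. Move at $a_0,\dots,a_k$, and then at $a_{k+1},\dots,a_{l-1}$ keeping $a_k$. The resulting live position holds $a_k$ twice, which is impossible.

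Otherwise two of the orbits, $a_0,a_1,\dots$ and $b_0,b_1,\dots$, end in the same $\cZ_\nu$. Let $b_l$ be the first term of the second orbit that is equivalent to a term $a_k$ of the first. Move at $a_0,\dots,a_{k-1}$ keeping $b_0$, and then at $b_0,\dots,b_{l-1}$ keeping $a_k$. The resulting live position holds $a_k$ and $b_l$, which is again impossible.
\end{proof}

\begin{lemma}\label{swap}
Let $\{1,\dots,m\}=\cA\sqcup\cB\sqcup\cZ$, and let $Q$ be a curvature form depending multilinearly on $v_i\in V$, $i\in\cA$, and on $h_j\in S^2V$, $j\in\cB$. Suppose that $\cZ$ is null, that \eqref{A} holds for $i\in\cA$, and that, for each $j\in\cB$ and $v\in V$,
\begin{equation}\tag{B}\label{B}
Q(e_j^2\mid\cdot\,)=0,\qquad Q(e_jv\mid k)\ \text{ is symmetric in $k$ and $h_j$}.
\end{equation}
Then $Q=0$.
\end{lemma}

\begin{proof}
We use induction on $|\cB|$, starting from Lemma~\ref{walk}. Assume that $Q\neq0$. For $\mathcal P\subset\cB$ and $\pi:\mathcal P\to\cB$, let $Q_\pi$ be obtained by substituting $h_j=e_{\pi(j)}v_j$, $j\in\mathcal P$, where the $v_j$ are new variables. Call $\pi$ \emph{admissible} if $Q_\pi\neq0$. The empty map is admissible, and so is every restriction of an admissible map.

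\emph{Case 1: some admissible $\pi$ is a cyclic permutation of a nonempty set $\mathcal P$.} Choose it with $|\mathcal P|$ minimal. We show that $Q_\pi$ satisfies \eqref{A} for every $j\in\mathcal P$. The induction hypothesis then gives the contradiction $Q_\pi=0$.

Put $j'=\pi(j)$. Since $Q(e_jw\mid w^2)=0$, condition \eqref{B} shows that $Q(e_jw\mid k)=0$ when $h_j=w^2$. Taking $w=v+\ep e_{j'}$ and differentiating at $\ep=0$, we get
\[
2\,Q(e_jv\mid k)\big|_{h_j=e_{j'}v}=-Q(e_je_{j'}\mid k)\big|_{h_j=v^2}.
\]
We must show that the right side vanishes once the other $h_i$, $i\in\mathcal P$, have been substituted. If $j'=j$, this is part of \eqref{B}. Otherwise apply the symmetry in \eqref{B}, first at $j'$ and then at $j$. The result is a value of $Q$ with $h_{j'}=k$ and $h_j=e_{\pi(j')}v_{j'}$. This is a value of $Q_{\pi'}$, where $\pi'$ is the shorter cycle that omits $j'$. It vanishes by minimality.

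\emph{Case 2: there is no admissible cycle.} Choose an admissible $\pi$ with $|\mathcal P|$ maximal. We claim that $\cB$ is null for $Q_\pi$. If not, some value $Q_\pi(e_{j_0}x\mid e_iy)$ with $j_0,i\in\cB$ is nonzero. Since $\pi$ has no cycles, the orbit $j_0,\ j_1=\pi(j_0),\dots$ consists of distinct indices and ends at some $j_l\notin\mathcal P$.

Apply the symmetry in \eqref{B} at $j_0$. This makes $h_{j_0}=e_iy$. If $l>0$, the arguments of $Q$ become
\[
Q(e_{j_0}x\mid e_{j_1}v_{j_0})=Q(e_{j_1}v_{j_0}\mid e_{j_0}x),
\]
so we can repeat the step at $j_1$, and so on up to $j_l$. We arrive at a nonzero value of $Q$ in which every $h_j$ with $j\in\mathcal P\cup\{j_l\}$ has a factor $e_p$ with $p\in\cB$. This contradicts maximality and proves the claim.

Now give the remaining variables indexed by $\cB$ fixed values for which $Q_\pi\neq0$. Lemma~\ref{walk}, with the null sets $\cZ$ and $\cB$, yields a contradiction.
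\end{proof}

Write $[\xi,h]=\xi^3\otimes h$. These elements span $S^3V\otimes S^2V$, the space of third derivatives of a metric. For a subspace $Z\subset V$, let $Z^\perp\subset\R^m$ be its annihilator.

\begin{proposition}\label{alg}
Let $n\geq0$, and let $Q(\,\cdot\mid\cdot\,;y_1,\dots,y_n)$ be a curvature form depending symmetrically and multilinearly on $y_i\in S^3V\otimes S^2V$. Suppose that $Z\subset V$ is null for $Q$, that
\begin{equation}\label{i}
Q(\xi^2\mid k;[\xi,h],y_2,\dots,y_n)=0
\end{equation}
if $n\geq1$, and that for all $e\in Z^\perp$
\begin{equation}\label{ii}
\sum_{i=0}^n\xi_i(e)\,Q\bigl(\xi_i^2\mid h_i;\ [\xi_j,h_j],\ j\neq i\bigr)=0.
\end{equation}
Then $Q=0$.
\end{proposition}

\begin{proof}
A \emph{stage} consists of covectors $x_1,\dots,x_t$, independent modulo $Z$, and a nonzero form $Q$ as in the statement, for some $n$, with the following modifications. The form also depends multilinearly on $v_1,\dots,v_t\in V$ and satisfies
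\[
Q(x_i^2\mid\cdot\,)=0,\qquad Q(x_iv_i\mid\cdot\,)=0,\qquad 1\leq i\leq t,
\]
and \eqref{ii} is required only for $e\in E=W^\perp$, where $W=Z+\langle x_1,\dots,x_t\rangle$. A counterexample to the proposition is a stage with $t=0$. Choose a stage with $t$ maximal and, subject to that, with $n$ minimal. Put $q=\dim E$. If $q=0$, then Lemma~\ref{walk}, applied for fixed $y_i$, gives $Q=0$. So $q\geq1$.

We first show that $n\geq q$. Otherwise, for generic $\xi_0,\dots,\xi_n$, there is $e\in E$ that annihilates $\xi_1,\dots,\xi_n$ but not $\xi_0$. Then \eqref{ii} gives $Q=0$.

Next suppose that $n\geq2$. Fix $h,k$ and let
\[
F(x,\xi)=Q(\,\cdot\mid\cdot\,;[x,h],[\xi,k],y_3,\dots,y_n).
\]
We claim that
\begin{equation}\label{second}
F(x,x+\ep v)=O(\ep^2).
\end{equation}
If two of the $\xi_i$ in \eqref{ii} equal $x$, then the two corresponding terms vanish by \eqref{i}. So a nonzero $F(x,x)$ would define a stage with the same $t$ and smaller $n$. Hence
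\[
F(x,x+\ep v)=\ep Q'+\ep^2Q''+\cdots,
\]
with $Q'$ linear in $v$. Suppose that $Q'\neq0$ for some $x$; we may take $x\notin W$. By \eqref{i}, the form $F(x,x+\ep v)$ vanishes when its first argument is $x^2$ or $(x+\ep v)^2$. Comparing powers of $\ep$ gives
\[
Q'(x^2\mid\cdot\,)=Q''(x^2\mid\cdot\,)=0,\qquad Q'(xv\mid\cdot\,)=0.
\]
Take $e\in E$ with $x(e)=0$, and let two of the entries in \eqref{ii} be $[x,h]$ and $[x+\ep v,k]$. The term belonging to the first is zero. The term belonging to the second is $\ep v(e)\,Q((x+\ep v)^2\mid k;[x,h],\dots)$, which is $O(\ep^2)$ by \eqref{i}. So $Q'$ satisfies \eqref{ii} for these $e$. It therefore defines a stage with $x_{t+1}=x$ and $v_{t+1}=v$, contrary to the choice of $t$. This proves \eqref{second}.

Now, for any $n\geq1$, insert $[x,h]$ and $[x+\ep v,k]$ into \eqref{ii} with $e\in E$ arbitrary. By \eqref{second}, the terms belonging to the other entries are $O(\ep^2)$. By \eqref{i},
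\begin{align*}
Q(x^2\mid h;[x+\ep v,k],\dots)&=-2\ep\,Q(xv\mid h;[x,k],\dots)+O(\ep^2),\\
Q((x+\ep v)^2\mid k;[x,h],\dots)&=2\ep\,Q(xv\mid k;[x,h],\dots)+O(\ep^2).
\end{align*}
Hence, for $x\notin W$ and by continuity for all $x$,
\begin{equation}\label{sym}
Q(xv\mid k;[x,h],\dots)=Q(xv\mid h;[x,k],\dots).
\end{equation}

Since $n\geq q$, we can choose $\xi_1,\dots,\xi_q$, forming a basis of $V$ modulo $W$, and fix $y_{q+1},\dots,y_n$, so that
\[
Q(\,\cdot\mid\cdot\,;[\xi_1,h_1],\dots,[\xi_q,h_q],y_{q+1},\dots,y_n)
\]
is not identically zero. The $x_i$, the $\xi_j$ and a basis of $Z$ together form a basis of $V$. Condition \eqref{A} holds for the $x_i$, and \eqref{B} holds for the $\xi_j$ by \eqref{i} and \eqref{sym}. This contradicts Lemma~\ref{swap}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

We apply the following proposition twice: first to bound the order of $\He$, and then to show that $\He$ vanishes. Transversality conditions such as \eqref{S1} are the classical source of polynomiality for divergence-free operators; compare \cite{Olv} and \cite[\S4]{AP12}.

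\begin{proposition}\label{key}
Let $s\in\{3,4\}$, and let $S(p)=\sum_{|I|\leq s}S^Ip_I$, $p\in V$, where the $S^I$ are symmetric arrays $S^{ab,I}$ of functions of order at most four. Let $S_s$ be the part of degree $s$. Assume that
\begin{gather}
S_s(p)\cdot pu=0,\qquad \partial^4_{\eta,k}S(p)\cdot\eta u=0,\label{S1}\\
\partial^3_{\eta,k}S_s(p)\cdot\eta^2=0\quad\text{on }N.\label{S2}
\end{gather}
Let $\alpha$ be the operator
\[
\alpha[Y]=\gamma[Y]-\sum_I(-D)_I(S^I\cdot Y),
\]
where $\gamma$ has order and degree at most four, and $\gamma=0$ if $s=3$. Suppose that $\alpha[\LX g]=0$ for all $X$.

If $s=4$, then $\partial^l_{\eta,k}\alpha=0$ on $N$ for all $l\geq5$. If $s=3$, then $\alpha=0$ on $N$.
\end{proposition}

\begin{proof}
For $r\geq0$, put $\partial_{(r)}=\partial_{\eta_1,k_1}\cdots\partial_{\eta_r,k_r}$ and $\alpha^{(r)}=\partial_{(r)}\alpha$. By \eqref{comm},
\begin{equation}\label{ar}
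\begin{gathered}
\alpha^{(r)}(\xi,h)=\partial_{(r)}\gamma(\xi,h)-\sum_I(-p-D)_I\bigl(\partial_{(r)}S^I\cdot h\bigr),\\
p=\xi+\eta_1+\dots+\eta_r.
\end{gathered}
\end{equation}
This polynomial has total degree at most $4r+s$ in $(\xi,\eta_1,\dots,\eta_r)$. Let $d(r)$ be the degree of $\alpha^{(r)}|_N$ in $(\eta_1,\dots,\eta_r)$ alone, with $d(r)=-\infty$ if $\alpha^{(r)}|_N=0$.

Suppose that the conclusion fails. Then $d(1)\geq5$ if $s=4$, and $d(0)=0$ if $s=3$. In both cases
\[
s-3\leq\max_r\,(d(r)-4r)\leq s.
\]
Let $r$ attain the maximum, put $d=d(r)$, and let $\beta$ be the part of $\alpha^{(r)}$ of degree $d$ in the $\eta_i$. Thus
\begin{equation}\label{dbig}
d\geq4r+s-3.
\end{equation}
The operator $\gamma$ does not contribute to $\beta$, since either $\gamma=0$ or $d>4r$. Write $Z=\langle\eta_1,\dots,\eta_r\rangle$. We shall derive from $\beta$ a counterexample to Proposition~\ref{alg}.

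\emph{Step 1: the conservation law.} Apply $\partial_{(r)}$ to $\alpha[\LX g]=0$ at $x=0$. Since $\LX g$ is linear in $g$, we obtain
\[
\alpha^{(r)}[\LX g]+\sum_{i=1}^r\alpha^{(r-1)}_{\hat\imath}\bigl[\LX(e^{\eta_i\cdot x}k_i)\bigr]=0,
\]
where the subscript $\hat\imath$ indicates that $\partial_{\eta_i,k_i}$ is omitted. The $i$th summand equals $\eta_i(X(0))\,\alpha^{(r-1)}_{\hat\imath}(\eta_i,k_i)$, up to terms of degree at most $4(r-1)+s<d$ in the $\eta_j$. Taking the part of degree $d$ gives
\begin{equation}\label{cons}
\beta[\LX g]=0\quad\text{at $x=0$, whenever }X(0)\in Z^\perp.
\end{equation}
In particular Lemma~\ref{gauge} applies, so $\beta_l\neq0$ on $N$ for some $l\geq2$. By \eqref{dbig}, such a term has total degree at least $4r+s-1$.

\emph{Step 2: the terms of high total degree.} In the sum in \eqref{ar}, the terms of total degree at least $4r+s-1$ are of two kinds. In those of the first kind, each $\partial_{\eta_i,k_i}$ contributes $\partial^4_{\eta_i,k_i}$. By \eqref{S1}, these terms vanish for $h=\eta_iu$, for every $i$. Those of the second kind have total degree exactly $4r+s-1$ and equal $(-1)^sG_j(p)\cdot h$, where
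\[
G_j(p)=\partial^3_{\eta_j,k_j}\prod_{i\neq j}\partial^4_{\eta_i,k_i}\,S_s(p),\qquad 1\leq j\leq r.
\]
By \eqref{S1}, the symmetric bilinear form $G_j(p)$ on $V$ has $p$ and all $\eta_i$, $i\neq j$, in its kernel. By \eqref{S2}, $G_j(p)\cdot\eta_j^2=0$ on $N$.

If $r\geq m$, the kernels just found are generically all of $V$. Then the terms of both kinds vanish, contrary to Step~1. So every maximizing $r$ is less than $m$, and from now on we take \emph{the largest one}. We fix the $k_i$ and linearly independent $\eta_i$ so that $\beta|_N\neq0$. Note that $Z^\perp\neq0$.

\emph{Step 3: order and degree of $\beta$.} On $N$ we have $\partial^l_{\eta,k}\beta=0$ for all $l\geq4$. Otherwise $d(r+1)\geq d+4$, contrary to the choice of $r$. For $e\in Z^\perp$, equation \eqref{cons} gives $\beta[g_{,e}]=0$, where $g_{,e}=e^cg_{,c}$. Applying $\partial^{l+1}_{\xi,h}$ with $l\geq3$ yields $\xi(e)\beta_l(\xi,h)=0$ on $N$.

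So $\beta$ has degree at most two on $N$. By Lemma~\ref{gauge}, $\beta_1=0$ on $N$, and
\[
Q(\xi^2\mid h)=\beta_2(\xi,h)
\]
defines a curvature form of order at most three that does not vanish identically on $N$. Since $g_{,e}=0$ on $N$, the conservation law becomes
\begin{equation}\label{cons2}
\beta_2^{ab,cf}\,g_{ab,cfi}\,e^i=0\quad\text{on }N,\qquad e\in Z^\perp.
\end{equation}

\emph{Step 4: third derivatives.} Use \eqref{ar} with one more pair $(\eta,k)$, and put $\xi=-\eta$. Then $p$ no longer depends on $\eta$, so $(\partial_{\eta,k}\beta)(-\eta,h)$ has degree at most four in $\eta$. Its part of degree five therefore vanishes:
\[
\sum_{l=0}^5\partial^l_{\eta,k}\beta_{5-l}(-\eta,h)=0.
\]
The terms with $l=0,1$ are zero because $d+4>4r+s$. The terms with $l=2,4,5$ are zero on $N$ by Step~3. Hence
\begin{equation}\label{third}
\partial^3_{\eta,k}Q(\eta^2\mid h)=0\quad\text{on }N.
\end{equation}

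\emph{Step 5: $Z$ is null for $Q$.} We work on $N$. We first show that the polynomial $p\mapsto G_j(p)\cdot\eta_ju$ vanishes to second order along $Z$. Let $p=z+\ep v$, where $z=\sum c_i\eta_i$ and $c_j\neq0$. Modulo the kernel of $G_j(p)$ we have $c_j\eta_j\equiv-\ep v$. Thus $G_j(p)\cdot v^2=0$ for $\ep\neq0$. Letting $\ep\to0$, with $v$ arbitrary, gives $G_j(z)=0$. Consequently
\[
c_j\,G_j(p)\cdot\eta_ju=-\ep\,G_j(p)\cdot vu=O(\ep^2),
\]
as asserted.

Since $p-\xi\in Z$, this polynomial also vanishes to second order along $Z$ as a function of $\xi$, and so does each of its homogeneous parts in $\xi$. By Step~2, $\beta_2(\xi,\eta_ju)$ is either zero or, up to sign, the quadratic part. Hence $Q(z\xi\mid\eta_ju)=0$ for all $z\in Z$, all $\xi,u$ and all $j$. So $Z$ is null.

\emph{Step 6: conclusion.} By \eqref{third}, the form $\partial^3_{\xi_1,h_1}\cdots\partial^3_{\xi_n,h_n}Q$ annihilates $\xi_1^2,\dots,\xi_n^2$. For $n\geq m(m+1)/2$ these squares generically span $S^2V$. So $Q$ is locally a polynomial in the third derivatives of the metric.

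Fix the other variables at a point of $N$ where $Q\neq0$. Take a nonzero homogeneous component of this polynomial, of degree $n$ say, and polarize it. Then \eqref{third} gives \eqref{i}, \eqref{cons2} gives \eqref{ii}, and $Z$ is null by Step~5. This contradicts Proposition~\ref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\kappa\in S^2V$ and let $\alpha[Y]=\kappa\cdot\He[Y]$. By \eqref{hor}, $\alpha[\LX g]=0$.

Applying $\partial^5_{\eta,k}$ to \eqref{div} gives $\partial^4_{\eta,k}T\cdot\eta u=0$. Applying $\partial^4_{\eta,k}$ to \eqref{div} and contracting with $\eta_a$ then gives $\partial^3_{\eta,k}T\cdot\eta^2=0$ on $N$. Therefore $S(p)=\partial_{p,\kappa}T$ satisfies \eqref{S1} and \eqref{S2} with $s=4$. By the definition of $\He$, the operator $\alpha$ has the form required in Proposition~\ref{key}, with $\gamma[Y]=\kappa\cdot\delta_YT$. Hence, on $N$, all derivatives of the coefficients of $\He$ with respect to variables of order five or more vanish.

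Every jet is carried into $N$ by a quadratic change of coordinates that depends only on the base point and the $1$-jet. Such a change preserves orders, and $\He$ is natural. So $\He$ has order at most four everywhere. Applying $\partial^5_{\xi,h}$ to $\He[g_{,e}]=0$ now shows that $\He$ has degree at most three.

Next let $S(p)$ be the symbol of the operator $\psi\mapsto\He[\psi\kappa]$ on functions $\psi$. The values of this operator are divergence-free, so
\[
(D_b+p_b)S^{ab}(p)+\Gamma^a_{bc}S^{bc}(p)=0.
\]
The part of degree four in $p$ gives the first equation in \eqref{S1} with $s=3$. Applying $\partial^5_{\eta,k}$ gives the second. Applying $\partial^4_{\eta,k}$ and contracting with $\eta_a$ gives \eqref{S2}. Since $\He$ is skew-adjoint, $\alpha[Y]=-\sum(-D)_I(S^I\cdot Y)$. By Proposition~\ref{key}, $\alpha=0$ on $N$. As $\kappa$ is arbitrary and $\He$ is natural, $\He=0$.
\end{proof}

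\section{Proof of Theorem~\ref{counter}}\label{proof2}

We define each operator by prescribing $\int T\cdot h$ for compactly supported $h$ and integrating by parts. It is divergence-free exactly when this integral vanishes for $h=\LX g$. Recall that $\delta_{\LX g}\phi=X(\phi)$ for every natural scalar $\phi$.

For $m\geq3$, put
\[
\phi_i=\operatorname{tr}(\mathrm{Ric}^i),\qquad \sigma_i(\xi,h)=\partial^2_{\xi,h}\phi_i,\qquad 1\leq i\leq m.
\]

\begin{lemma}\label{ricci}
Let $m\geq3$. Fix a $2$-jet at which $\mathrm{Ric}$ is diagonal in an orthonormal frame, with distinct eigenvalues. If no component of $\xi$ in this frame vanishes, then $\sigma_1(\xi,\cdot),\dots,\sigma_m(\xi,\cdot)$ are linearly independent. Moreover, the covectors $d\phi_1,\dots,d\phi_m$ can be prescribed arbitrarily by a choice of the $3$-jet.
\end{lemma}

\begin{proof}
Under $\partial^2_{\xi,h}$, an off-diagonal entry $h_{ab}$ changes the sectional curvature $K_{ab}$ by a nonzero multiple of $\xi_a\xi_bh_{ab}$, and it changes no other $K_{cd}$. To first order, the $a$th Ricci eigenvalue changes by the change in $\sum_bK_{ab}$. For $m\geq3$ these $m$ sums can be varied independently, and the $\phi_i$ are local coordinates on the space of distinct eigenvalues. This proves the first claim. Adding $[\xi,h]$ to the third derivatives changes $d\phi_i$ by $\sigma_i(\xi,h)\xi$. Letting $\xi$ run through a basis proves the second.
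\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(a)]
Suppose that a natural symmetric tensor $M$, natural scalars $\psi_i$ and functions $F_i$ satisfy $\nabla_bM^{ab}=\sum F_i\nabla^a\psi_i$. Then
\begin{equation}\label{Ta}
\int T\cdot h=\int\Bigl(M\cdot h+2\sum F_i\,\delta_h\psi_i\Bigr)\,d\mathrm{vol}
\end{equation}
defines a divergence-free operator. In dimension two this ansatz appears in \cite{DP}. If $T$ has odd order $l$, then $\He_l(\xi,h)\cdot h=2\,\partial^l_{\xi,h}T\cdot h$. So it suffices to find examples in which this expression is nonzero.

Let $m\geq3$. Take $\psi_i=\phi_i$ and $M=\phi_1G$, where $G$ is the Einstein tensor. On the dense open set where the $d\phi_i$ are independent, the equation
\begin{equation}\label{Fi}
G^a_b\,\phi_{1,a}=\sum F_i\,\phi_{i,b}
\end{equation}
determines natural scalars $F_i$ of order three. The operator \eqref{Ta} has order five, and $\partial^5_{\xi,h}T\cdot h$ is a nonzero multiple of $\sum\sigma_i\,\partial^3_{\xi,h}F_i$.

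Take a $2$-jet and a covector $\xi$ as in Lemma~\ref{ricci}, and choose $h$ with $\sigma_1\neq0$. Since $\xi$ is not an eigenvector of $G$, there is a vector $Y$ with $\xi(Y)=0$ and $G^a_b\xi_aY^b\neq0$. Choose the $3$-jet so that the $d\phi_i$ are independent and $d\phi_i(Y)=\sigma_i$. Apply $\partial^3_{\xi,h}$ to \eqref{Fi} and contract with $Y$. This gives
\[
\sum\sigma_i\,\partial^3_{\xi,h}F_i=\sigma_1\,G^a_b\xi_aY^b\neq0.
\]

Let $m=2$, and let $K$ be the Gauss curvature. Where $dK$ is not null, let $n,\tau$ be the oriented orthonormal frame with $n$ along $\nabla K$. Put $\epsilon_1=g(n,n)$, $\epsilon_2=g(\tau,\tau)$ and $\epsilon=\epsilon_1\epsilon_2$. Define scalars $\mu,\nu$ of order four by $\nabla_\tau n=\mu\tau$ and $\nabla_n\tau=-\nu n$. Then $\nabla_nn=\epsilon\nu\tau$ and $\nabla_\tau\tau=-\epsilon\mu n$, and the Gauss equation reads
\[
\epsilon_1\bigl(n(\mu)+\mu^2\bigr)+\epsilon_2\bigl(\nu^2-\tau(\nu)\bigr)=-K.
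\]
On the dense open set where $\nu\neq0$, put $C=\epsilon(K-\epsilon_1\mu^2)/\nu$ and
\[
M=C\,n\otimes n+\epsilon_1\mu\,(n\otimes\tau+\tau\otimes n)-\epsilon_2\nu\,\tau\otimes\tau.
\]
The $\tau$-component of the divergence of $M$ is
\[
\epsilon\nu C+\epsilon_1\bigl(n(\mu)+2\mu^2\bigr)+\epsilon_2\bigl(\nu^2-\tau(\nu)\bigr)=0.
\]
The $n$-component is $n(C)+\epsilon_1\tau(\mu)$ plus terms of order four. Thus the divergence equals $F\,\nabla K$ with $F$ of order five, and \eqref{Ta} with $\psi_1=K$ has order seven.

Take $\xi\neq0$ with $\xi(n)=0$. Then $\partial^5_{\xi,h}$ annihilates $n(C)$. Since $\mu=\pm\nabla^2K(\tau,\tau)/|dK|$, it sends $\tau(\mu)$ to a nonzero multiple of $\partial^2_{\xi,h}K$. Hence $\partial^7_{\xi,h}T\cdot h$ is a nonzero multiple of $(\partial^2_{\xi,h}K)^2$, which does not vanish for generic $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(b)]
The construction is in the spirit of the non-variational examples known for other field theories \cite{AP96,MPV}. For $m\geq3$ keep $\phi_1,\dots,\phi_m$ as above, and put
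\[
\phi_0=R_{abcd}R^{abcd}\quad(m\geq4),\qquad \phi_0=|d\phi_1|^2\quad(m=3).
\]
For $m=2$ put $\phi_0=\Delta K$, $\phi_1=K$ and $\phi_2=|dK|^2$. Define $f$ by $d\phi_1\wedge\dots\wedge d\phi_m=f\,d\mathrm{vol}$, and let
\begin{equation}\label{Tb}
\int T\cdot h=\int f\sum_{i=0}^m(-1)^i\,\delta_h\phi_i\;d\phi_0\wedge\dots\wedge\widehat{d\phi_i}\wedge\dots\wedge d\phi_m.
\end{equation}
For $h=\LX g$ the integrand is $f\,\iota_X(d\phi_0\wedge\dots\wedge d\phi_m)$, which vanishes because there are no $(m+1)$-forms. So $T$ is natural and divergence-free. The permutation symbol occurs twice in \eqref{Tb}, so $T$ has the stated polynomial form. Counting derivatives shows that its order is at most $5$, $6$, $8$ for $m\geq4$, $m=3$, $m=2$, respectively.

Where $f\neq0$, write $d\phi_0=\sum_{i\geq1}c_i\,d\phi_i$ and $df=\sum_{i\geq1}c_i'\,d\phi_i$, and define
\[
Ah=\delta_h\phi_0-\sum c_i\,\delta_h\phi_i,\qquad Bh=\delta_hf-\sum c_i'\,\delta_h\phi_i.
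\]
Evaluate the $(m+1)$-form $f\,d\phi_0\wedge\dots\wedge d\phi_m$ along the family $g+t_1h+t_2k$, as a form on $\R^m\times\R^2$. Its integral over $\R^m$ is the one-form on $\R^2$ given by \eqref{Tb}. Exterior differentiation commutes with this integration, whence
\begin{equation}\label{Hb}
\int k\cdot\He[h]=\int(Bh\;Ak-Bk\;Ah)\,f\,d\mathrm{vol}.
\end{equation}
We show that this operator is nonzero. Let $\sigma_A$ and $\sigma_B$ be the leading symbols of $A$ and $B$. For $m\geq3$, use a jet as in Lemma~\ref{ricci} with $f\neq0$. Then $B$ has degree three and
\[
\sigma_B=f\sum\lambda_i\sigma_i,\qquad\text{where }\xi=\sum\lambda_i\,d\phi_i.
\]
This is nonzero for generic $\xi$.

If $m\geq4$, choose the jet with nonzero Weyl tensor. Then $\phi_0$ varies to first order with the Weyl tensor, while $\phi_1,\dots,\phi_m$ do not. So $A$ has degree two and $\sigma_A\neq0$. By \eqref{Hb}, $\He_5(\xi,h)\cdot h$ is a nonzero multiple of $\sigma_A\sigma_B\neq0$.

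If $m=3$, then $A$ has degree three and $\sigma_A=2\langle\xi,d\phi_1\rangle\sigma_1$. By Lemma~\ref{ricci}, $\sigma_A$ and $\sigma_B$ are independent functionals of $h$ for generic $\xi$. The symbol $\He_6$ is a nonzero multiple of their exterior product.

If $m=2$, put $\eta=*dK$, so that $f=\pm2\nabla^2K(\nabla K,\eta^\sharp)$. Work at a jet where $f\neq0$ and $dK$ is not null. Modulo operators of degree two, $A=A_0\circ\delta K$ and $B=B_0\circ\delta K$. Here $A_0=\Delta-2c_2\nabla K\cdot\nabla$, and $B_0$ is a scalar operator with leading symbol $\pm2\langle\xi,dK\rangle\langle\xi,\eta\rangle$. The operator $A_0^*fB_0-B_0^*fA_0$ has degree at most three, and $\He_7$ is its cubic symbol multiplied by two copies of the symbol of $\delta K$.

Keep the $4$-jet fixed and change $\nabla^3K$ by a nonzero multiple of $\eta^3$. Since $\langle\eta,dK\rangle=0$, this leaves $df$ and $c_2'$ unchanged. It changes $d\phi_0$ by a nonzero multiple of $\eta$, and hence it changes $c_2$. The cubic symbol therefore changes by a nonzero multiple of $\langle\xi,dK\rangle^2\langle\xi,\eta\rangle$. So $\He_7$ does not vanish identically.
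\end{proof}

\section{Discussion}\label{discussion}

For natural operators defined on open sets of jets, Theorems~\ref{main} and \ref{counter} show that four is the largest order at which vanishing divergence forces a variational principle, in every dimension $m\geq3$. For $m=2$, the example of order seven shows that the bound six of \cite{DP} cannot be raised in this class.

For operators defined on all jets, the largest such order is again four when $m\geq4$. Two cases are not decided here: everywhere smooth operators of order five in dimension three, and of order seven in dimension two. The examples in Theorem~\ref{counter}(a) have these orders but are singular on a thin set of jets.

Theorem~\ref{main} applies in particular to the fourth order, trace-free, conformally invariant systems of Bach type considered in \cite[\S5]{AP12}. They are locally variational, although we do not address whether the Lagrangian can be chosen conformally invariant. Finally, the examples in Theorem~\ref{counter}(b) depend on the dimension through a Jacobian of $m$ curvature invariants. It would be interesting to know whether a non-variational example can be given by one formula that is divergence-free in all dimensions.

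\end{document}
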